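\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}

\title{Sequential monitoring of response-adaptive randomized clinical trials: a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Hu (2010) justified the use of group sequential boundaries with the doubly adaptive biased coin design by showing that the sequential test statistics converge to a Brownian motion. We give a short, self-contained proof under weaker conditions. When the adaptive trial and a trial with a fixed coin are run from the same random numbers, they disagree on a vanishing fraction of patients. The test statistics are therefore uniformly close to an i.i.d.\ random walk, and Donsker's theorem applies. The part of their theorem that concerns fixed alternatives is false as printed, even in their own examples. The same short proof gives it for every fixed alternative when the drift contains the estimated variance, and with the original drift under local alternatives. Separately, we find the true limit under fixed alternatives with the original drift.
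\end{abstract}

\section{Introduction}

A clinical trial can use its accumulating data in two ways. Sequential monitoring uses them to decide when to stop [Jennison and Turnbull (2000)]. Response-adaptive randomization uses them to decide how to treat the next patient [Hu and Rosenberger (2006)]. The usual stopping boundaries, such as those of Lan and DeMets (1983), are computed for a Brownian motion. To use both techniques together, one must know that adaptive allocation leaves the Brownian approximation intact.

Zhu and Hu (2010) established this for the doubly adaptive biased coin design (DBCD) of Eisele and Woodroofe (1995) and Hu and Zhang (2004). Their proof first finds the joint Gaussian limit of the allocation process and the estimators. For this it imports from Hu and Zhang (2004) strong consistency, laws of the iterated logarithm and a martingale expansion with matrix weights. It then computes four covariance functions and applies a martingale invariance principle. Zhu and Hu (2012) treated urn models. More recently, Zhang (2026) obtained functional limit theorems for efficient designs by Gaussian approximation, and Yang, Yan and Jiang (2026) studied sequential tests for an urn bandit.

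Two shorter routes are suggested by known results. Once the allocation proportions are known to converge, one can apply the martingale invariance principle to the responses alone; Zhang (2006) reviews these tools. Alternatively, one can use the fact that the responses observed on each treatment form i.i.d.\ sequences [Melfi and Page (2000); Melfi, Page and Geraldes (2001)] and make a random change of time. Each route needs a consistency theorem for the design and a limit theorem for dependent or randomly indexed sums.

In this paper, we prove consistency in two paragraphs and remove the dependence altogether. There are two observations: (i) the running average of the allocation probabilities cannot rise when it is above the target, or fall when it is below; (ii) once these probabilities converge, a single variance computation replaces the adaptive assignments by i.i.d.\ ones. The only weak limit theorem needed is Donsker's theorem for one real random walk. We use no rate of convergence, no derivative of the allocation rule, and no earlier result on adaptive designs.

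The ingredients have precedents. Observation (i) is a version of the downcrossing argument of Hill, Lane and Sudderth (1980), which Baldi Antognini and Zagoraiou (2015) developed for adaptive designs. The remark that an estimator converges even if its treatment is sampled only finitely often comes from Hu and Zhang (2004). Comparing designs through common uniform variables is a standard device; see Hahn, Hirano and Karlan (2011) for two-stage experiments. Our contribution is the proof assembled from them, together with a correction: the second part of Zhu and Hu's theorem is false as printed. We disprove it and prove the statements that take its place.

Section 2 sets up the notation, states the results and works out two examples. Section 3 contains concluding remarks. All proofs of the theorems are in the Appendix.

\section{Sequential monitoring of the doubly adaptive biased coin design}

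\subsection{Notation and framework}

The potential responses $X_i=(X_{i1},X_{i2})$, $i\ge1$, are i.i.d. The component $X_{ij}\in\mathbb R^d$ has mean $\theta_j$ and covariance matrix $\Sigma_j$, and $\theta=(\theta_1,\theta_2)$. Let $T_{ij}$ indicate that patient $i$ receives treatment $j$, in which case $X_{ij}$ is observed. With fixed initial values $\theta_{0,j}$, put
\[
N_j(k)=\sum_{i\le k}T_{ij},\qquad x_k=\frac{N_1(k)}{k},\qquad
\hat\theta_{k,j}=\frac{\sum_{i\le k}T_{ij}X_{ij}+\theta_{0,j}}{N_j(k)+1},
\]
and $\hat\theta_k=(\hat\theta_{k,1},\hat\theta_{k,2})$. Vectors are columns and a prime denotes transposition.

The target proportions are $\rho_1=\rho(\theta)$ and $\rho_2=1-\rho_1$. As in Hu and Zhang (2004), the function $\rho$ takes values in $(0,1)$. It is defined on $\Theta_1\times\Theta_2$, where $\Theta_j$ contains $\theta_j$ and all possible values of $\hat\theta_{k,j}$. Write $r_k=\rho(\hat\theta_k)$.

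Let $\pi_i$ be the probability, given the past, that patient $i$ receives treatment 1. The DBCD begins with a restricted randomization of $2n_0$ patients, $n_0\ge1$ to each treatment. Afterwards $0<x_k<1$, and
\[
\pi_{k+1}=g(x_k,r_k),\qquad k\ge 2n_0,
\]
for an allocation function $g:[0,1]^2\to[0,1]$. Without changing the law of the trial, we generate the assignments as
\begin{equation}\label{assign}
T_{i1}=1\{U_i\le\pi_i\},\qquad T_{i2}=1-T_{i1},
\end{equation}
where the $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of the responses. The same $U_i$ define a nonadaptive trial,
\[
T^*_{i1}=1\{U_i\le\rho_1\},\qquad T^*_{i2}=1-T^*_{i1}.
\]

For a real function $h$, let $\Delta=h(\theta_1)-h(\theta_2)$. We test $H_0:\Delta=0$ against $H_1:\Delta\ne0$. Let $\hat v_k$ be $k$ times the sum of the estimated variances of $h(\hat\theta_{k,1})$ and $h(\hat\theta_{k,2})$; where this is undefined or not positive, set $\hat v_k=1$. In a trial of size $n$, the statistic at time $t\in[0,1]$ and its rescaled version are
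\[
Z_t=\sqrt{[nt]}\,\phi_{[nt]},\qquad B_t=\sqrt t\,Z_t,\qquad\text{where}\quad
\phi_k=\frac{h(\hat\theta_{k,1})-h(\hat\theta_{k,2})}{\sqrt{\hat v_k}} .
\]
The symbol $\Rightarrow$ denotes convergence in distribution in $D[0,1]$ with the Skorohod topology as $n\to\infty$, and $W$ is a standard Brownian motion.

\subsection{Main results}

We use the following conditions.
\begin{itemize}
\item[(C1)] $E\|X_1\|^2<\infty$.
\item[(C2)] For $s,r\in(0,1)$, we have $g(s,r)\le r$ if $s\ge r$, and $g(s,r)\ge r$ if $s\le r$. Moreover, $g$ is continuous at $(\rho_1,\rho_1)$.
\item[(C3)] $\rho$ is continuous.
\item[(C4)] $h$ is differentiable at $\theta_1$ and $\theta_2$.
\item[(C5)] $\hat v_k=V(x_k,\hat\theta_k)\{1+o(1)\}$ a.s., where $V$ is continuous at $(\rho_1,\theta)$ and
\[
v:=V(\rho_1,\theta)=\sum_{j=1}^2\frac{\nabla h(\theta_j)'\Sigma_j\nabla h(\theta_j)}{\rho_j}>0 .
\]
\end{itemize}

\begin{remark}
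These conditions are weaker than those of Zhu and Hu (2010). Their (A1) asks for $2+\varepsilon$ moments. Their (A2) and (A3) ask that $g$ be smooth, strictly monotone in each argument, and satisfy $g(r,r)=r$; this gives (C2). Their (A4) gives (C3), and they take $h$ twice differentiable. Condition (C5) is their assumption of consistent variance estimators, with $V$ the sum of their functions $v_1$ and $v_2$, which are smooth by their (A5). Their (A6) is not needed.
\end{remark}

Define
\[
f(y,z)=\frac{h(z_1)-h(z_2)}{\sqrt{V(y,z)}},\qquad
\mu=f(\rho_1,\theta)=\frac{\Delta}{\sqrt v},\qquad
\hat\mu_k=\frac{\Delta}{\sqrt{\hat v_k}} .
\]
Theorem 2.1 of Zhu and Hu (2010) asserts that $B_t\Rightarrow W_t$ under $H_0$, and that
\begin{equation}\label{printed}
B_t-\sqrt n\,\mu t\Rightarrow W_t\qquad\text{under }H_1 .
\end{equation}
The next theorem contains the first assertion and two valid forms of the second. The random walk in it has steps
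\[
\xi_i=\sum_{j=1}^2T^*_{ij}\,c_j'(X_{ij}-\theta_j),\qquad
c_j=(-1)^{j-1}\frac{\nabla h(\theta_j)}{\rho_j\sqrt v}.
\]
These are i.i.d.\ with mean $0$ and variance $\sum_j\rho_jc_j'\Sigma_jc_j=1$.

\begin{theorem}\label{main}
Under {\rm(C1)--(C5)},
\begin{equation}\label{rep}
\sup_{0\le t\le1}\Bigl|B_t-\sqrt n\,\hat\mu_{[nt]}t-n^{-1/2}\sum_{i\le nt}\xi_i\Bigr|\to0\quad\text{in probability},
\end{equation}
and the following statements hold.
\begin{itemize}
\item[\rm(i)] Under $H_0$, $B_t\Rightarrow W_t$.
\item[\rm(ii)] Under $H_1$, $B_t-\sqrt n\,\hat\mu_{[nt]}t\Rightarrow W_t$, and $\hat\mu_k\to\mu$ a.s.
\item[\rm(iii)] Let the law $P$ of $X_1$ satisfy $H_0$, and run the trial of size $n$ with a response law $P_n$ such that $P_n^{\otimes n}$ is contiguous to $P^{\otimes n}$. Suppose that under $P_n$ the means are $\theta^{(n)}=\theta+O(n^{-1/2})$, the covariance matrices tend to $\Sigma_1,\Sigma_2$, and $E\|X_1\|^{2+\varepsilon}$ is bounded for some $\varepsilon>0$. Then $B_t-\sqrt n\,\mu_nt\Rightarrow W_t$, where $\mu_n=f(\rho(\theta^{(n)}),\theta^{(n)})$ is the value of $\mu$ at $\theta^{(n)}$.
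\end{itemize}
\end{theorem}

In cases (i) and (iii), for fixed $0<t_1<\dots<t_K\le1$, the vector $(Z_{t_1},\dots,Z_{t_K})$ is therefore asymptotically normal. Its means are $0$ and $\mu_n\sqrt{nt_i}$, respectively, and its covariances are $\sqrt{t_i/t_j}$ for $i\le j$. This is the canonical joint distribution of Jennison and Turnbull (2000), from which boundaries and power are computed.

\begin{remark}\label{false}
Statement \eqref{printed} is false under the conditions of Zhu and Hu. If $\hat v_k$ is an admissible variance estimator, so is $(1+k^{-1/4})^2\hat v_k$. Since $B_1/\sqrt n\to\mu\ne0$, this change shifts $B_1$ by $-\mu n^{1/4}\{1+o(1)\}$. Hence \eqref{printed} cannot hold for both estimators. Section 2.3 shows that it also fails for the usual ones.

Part (ii) is what their argument yields before its last step. That step replaces the estimated variance in the drift by its limit, and so discards $\sqrt n\,t(\hat\mu_{[nt]}-\mu)$, which is typically of order one. If $\sqrt k(\hat v_k-v)\to0$ a.s., the discarded term does vanish uniformly, and (ii) gives \eqref{printed}.
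\end{remark}

For completeness, we also determine the limit of the process in \eqref{printed}. This result is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{fixed}
Assume {\rm(C1)--(C5)}. Suppose that $g(s,r)$ is nonincreasing in $s$ on $(0,1)^2$, that $g$, $\rho$ and $V$ are differentiable at $(\rho_1,\rho_1)$, $\theta$ and $(\rho_1,\theta)$, respectively, and that
\begin{equation}\label{plugin}
\hat v_k=V(x_k,\hat\theta_k)+o(k^{-1/2})\quad\text{a.s.}
\end{equation}
Put $a=-\partial_sg(\rho_1,\rho_1)\ge0$, $b=(1+a)\nabla\rho(\theta)$, $\kappa=\partial_yf(\rho_1,\theta)$ and $\ell=\nabla_zf(\rho_1,\theta)$. Let $M_t$ and $Q_t$ be independent centered Brownian motions with covariances $t\rho_1\rho_2$ and $t\operatorname{diag}(\Sigma_1/\rho_1,\Sigma_2/\rho_2)$. Then
\[
B_t-\sqrt n\,\mu t\Rightarrow \ell'Q_t+\kappa G_t,
\]
where
\[
G_t=F_t-a\,t^{-a}\int_0^ts^{a-1}F_s\,ds,\qquad F_t=M_t+\int_0^t b'Q_s\,\frac{ds}{s}.
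\]
\end{theorem}

Apart from \eqref{plugin}, these hypotheses follow from those of Zhu and Hu, and Remark \ref{false} shows that a rate such as \eqref{plugin} is unavoidable. The process $G$ is the known Gaussian limit of the allocation process [Hu and Zhang (2004); Zhu and Hu (2010)]. We derive it afresh from the coupling.

\subsection{Examples}

We return to the two examples of Zhu and Hu (2010), with any allocation function satisfying their conditions and all coordinates of $\theta_{0,j}$ equal to $1/2$. In both, $V=\sigma_1^2/y+\sigma_2^2/(1-y)$, where $\sigma_j^2$ is the response variance as a function of $z_j$. We take the Neyman target $\rho_1=\sigma_1/(\sigma_1+\sigma_2)$. It minimizes $V$ in $y$, so $\kappa=0$ and the limit in Theorem \ref{fixed} is $\ell'Q_t$. Part (iii) of Theorem \ref{main} covers parameter changes of order $n^{-1/2}$ in both models.

\begin{example}[Normal responses]
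Let $X_{ij}=(Y_{ij},Y_{ij}^2)$ with $Y_{ij}\sim N(m_j,\sigma_j^2)$, and let $h$ be the first coordinate. The usual sample variances satisfy \eqref{plugin} with error $O(1/k)$. Here $v=(\sigma_1+\sigma_2)^2$. With $e_j=(Y_{1j}-m_j)/\sigma_j$ and $\ell=(\ell_1,\ell_2)$, differentiation gives
\[
\ell_j'(X_{1j}-\theta_j)=\rho_j\Bigl\{(-1)^{j-1}e_j-\frac\mu2(e_j^2-1)\Bigr\}.
\]
This has variance $\rho_j^2(1+\mu^2/2)$, so
\[
B_t-\sqrt n\,\mu t\Rightarrow\sqrt{1+\mu^2/2}\;W_t .
\]
Thus \eqref{printed} fails at every fixed alternative. In the setting of Table 3 of Zhu and Hu, $|\mu|=0.4/3$ and $1+\mu^2/2\approx1.009$, so the discrepancy is very small there.
\end{example}

\begin{example}[Binary responses]
Let the success probabilities be $\theta_1=3/4$ and $\theta_2=1/4$, let $h(z)=z$, and let $\hat v_k=V(x_k,\hat\theta_k)$ with $\sigma_j^2=z_j(1-z_j)$. Then $\rho_1=1/2$, $\Delta=1/2$, $v=3/4$ and $\nabla_zV=(-1,1)'$. Hence $\ell=\frac43v^{-1/2}(1,-1)'$, and
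\[
B_t-\sqrt n\,\mu t\Rightarrow\tfrac43W_t .
\]
\end{example}

\section{Concluding remarks}

The design enters the proof of Theorem \ref{main} only through the convergence in Lemma \ref{cons}. The theorem therefore holds for any randomization rule under which $\hat\theta_k\to\theta$, $x_k\to\rho_1$ and $\pi_k\to\rho_1$ almost surely. The fluctuations of the allocation play no part in the type I error or the local power. They appear only under fixed alternatives, through the estimated variance in the drift. The coupling does not cover rules whose allocation probabilities keep oscillating, such as Efron's biased coin.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: Proofs}

We use the following textbook facts [Hall and Heyde (1980); Billingsley (1999)].
\begin{itemize}
\item A martingale bounded in $L^2$ converges a.s. Any square-integrable martingale $R$ satisfies Doob's inequality, $E\max_{k\le n}\|R_k\|^2\le4E\|R_n\|^2$.
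\item Kronecker's lemma: if $0<w_k\uparrow\infty$ and $\sum_k y_k/w_k$ converges, then $w_k^{-1}\sum_{i\le k}y_i\to0$.
\item Donsker's theorem: for centered i.i.d.\ vectors $\zeta_i$ with finite covariance, $n^{-1/2}\sum_{i\le nt}\zeta_i$ converges to a Brownian motion with that covariance. For part (iii) only, we let the law of the real variables $\zeta_i$ depend on $n$; the limit is $W$ if their variance tends to $1$ and their moments of order $2+\varepsilon$ are bounded [Prokhorov (1956)].
\end{itemize}

Let $\mathcal F_k=\sigma(U_i,X_i:i\le k)$ and $S_j(k)=\sum_{i\le k}T_{ij}(X_{ij}-\theta_j)$, so that
\begin{equation}\label{est}
\hat\theta_{k,j}-\theta_j=\frac{S_j(k)+\theta_{0,j}-\theta_j}{N_j(k)+1}.
\end{equation}
The variables $T_{ij}$, $T_{ij}^*$ and $N_j(i)$ are determined by $\mathcal F_{i-1}$ and $U_i$, and hence are independent of $X_i$. In particular, $S_j$ is a martingale with $E\|S_j(n)\|^2\le n\tr\Sigma_j$.

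\begin{lemma}\label{cons}
Under {\rm(C1)--(C3)}, $\hat\theta_k\to\theta$, $x_k\to\rho_1$ and $\pi_k\to\rho_1$ a.s.
\end{lemma}

\begin{proof}
The martingale series $\sum_iT_{ij}(X_{ij}-\theta_j)/\{N_j(i)+1\}$ has total variance at most $\tr\Sigma_j\sum_m m^{-2}$, so it converges a.s. By Kronecker's lemma and \eqref{est}, $\hat\theta_{k,j}\to\theta_j$ if $N_j(k)\to\infty$. Otherwise $\hat\theta_{k,j}$ is eventually constant. In either case it has a limit in $\Theta_j$, so $r_k\to r$ for some possibly random $r\in(0,1)$. The series $\sum_i(T_{i1}-\pi_i)/i$ converges in the same way, so $x_k-\bar\pi_k\to0$, where $\bar\pi_k=k^{-1}\sum_{i\le k}\pi_i$.

Fix a sample path with these properties and a number $u\in(r,1)$. Put $A_k=k(\bar\pi_k-u)$. For all large $k$, by (C2),
\[
A_k>0\quad\Longrightarrow\quad x_k>r_k\quad\Longrightarrow\quad \pi_{k+1}\le r_k<u\quad\Longrightarrow\quad A_{k+1}<A_k .
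\]
Since the steps of $A_k$ are at most $1$, it is bounded above, and $\limsup\bar\pi_k\le u$. Symmetrically, $\liminf\bar\pi_k\ge u$ for $u\in(0,r)$. Thus $x_k\to r\in(0,1)$. Both $N_j(k)$ then tend to infinity, so $\hat\theta_k\to\theta$ and $r=\rho_1$. Finally, $\pi_{k+1}=g(x_k,r_k)\to g(\rho_1,\rho_1)=\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: linearization.} By Lemma \ref{cons}, $\hat v_k\to v$, and both $\phi_k$ and $\hat\mu_k$ tend to $\mu$ a.s. In particular they are bounded. With $k=[nt]$ we have $\sqrt nB_t=\sqrt{ntk}\,\phi_k$, and both $\sqrt{ntk}$ and $nt$ lie in $[k,k+1]$. Hence, a.s.\ and uniformly in $t$,
\begin{equation}\label{grid}
B_t-\sqrt n\,\hat\mu_kt=n^{-1/2}k(\phi_k-\hat\mu_k)+O(n^{-1/2}).
\end{equation}
By (C4), $h(z)-h(\theta_j)=\eta_j(z)'(z-\theta_j)$, where $\eta_j(z)\to\eta_j(\theta_j)=\nabla h(\theta_j)$ as $z\to\theta_j$. So \eqref{est} gives the identity
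\[
k(\phi_k-\hat\mu_k)=\sum_{j=1}^2c_{k,j}'\{S_j(k)+\theta_{0,j}-\theta_j\},\qquad
c_{k,j}=\frac{(-1)^{j-1}k\,\eta_j(\hat\theta_{k,j})}{\{N_j(k)+1\}\sqrt{\hat v_k}},
\]
and $c_{k,j}\to c_j$ a.s. For each fixed $m$,
\[
\max_{k\le n}\|c_{k,j}-c_j\|\,\|S_j(k)\|\le O_P(1)+\sup_{k>m}\|c_{k,j}-c_j\|\,\max_{k\le n}\|S_j(k)\| .
\]
The last maximum is $O_P(\sqrt n)$ by Doob's inequality. Letting $n\to\infty$ and then $m\to\infty$, we obtain
\begin{equation}\label{lin}
\max_{k\le n}\Bigl|k(\phi_k-\hat\mu_k)-\sum_jc_j'S_j(k)\Bigr|=o_P(\sqrt n).
\end{equation}

\emph{Step 2: coupling.} Define $S_j^*$ as $S_j$ with $T^*$ in place of $T$, so that $\sum_jc_j'S^*_j(k)=\sum_{i\le k}\xi_i$. By \eqref{assign}, the two trials disagree on patient $i$ with probability $E|\pi_i-\rho_1|$, which tends to $0$ by Lemma \ref{cons} and bounded convergence. Since $S_j-S_j^*$ is a martingale, Doob's inequality gives
\begin{equation}\label{couple}
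E\max_{k\le n}\|S_j(k)-S_j^*(k)\|^2\le4\tr\Sigma_j\sum_{i\le n}E|\pi_i-\rho_1|=o(n).
\end{equation}
Together, \eqref{grid}--\eqref{couple} prove \eqref{rep}. Donsker's theorem now gives (ii), and also (i), because $\hat\mu_k=0$ under $H_0$.

\emph{Step 3: local alternatives.} Keep the $\xi_i$ defined from $P$. Then $\sup_t|B_t-n^{-1/2}\sum_{i\le nt}\xi_i|$ is a function of $(U_i,X_i)_{i\le n}$ that tends to $0$ in probability under $P$. By contiguity, which is preserved on adjoining the independent $U_i$, it does so under $P_n$. Under $P_n$ the $\xi_i$ are i.i.d., with variance tending to $1$ and bounded moments of order $2+\varepsilon$. By (C3)--(C5) and $h(\theta_1)=h(\theta_2)$, their mean is
\[
\sum_j\rho_jc_j'(\theta_j^{(n)}-\theta_j)=\mu_n+o(n^{-1/2}).
\]
Donsker's theorem for the centered variables gives (iii).
\end{proof}

This completes the proof of the main theorem. It remains to prove the supplementary result.

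\begin{proof}[Proof of Theorem \ref{fixed}]
Put
\[
D(k)=N_1(k)-k\rho_1,\qquad M(k)=\sum_{i\le k}(T_{i1}-\pi_i),\qquad Q(k)=\bigl(S_1(k)/\rho_1,\,S_2(k)/\rho_2\bigr).
\]
Let $G^n_t$, $M^n_t$ and $Q^n_t$ be their values at $k=[nt]$ divided by $\sqrt n$. The $i$th increment of the martingale $M(k)-\sum_{i\le k}(T^*_{i1}-\rho_1)$ has variance at most $E|\pi_i-\rho_1|$. So the argument for \eqref{couple} applies to it too, and Donsker's theorem gives $(M^n_t,Q^n_t)\Rightarrow(M_t,Q_t)$.

\emph{Step 1: a bound on $D$.} Define the nondecreasing sequences
\[
L_k=\sqrt k+\max_{i\le k}\{|M(i)|+\|Q(i)\|\},\qquad \bar L_k=L_k+\sum_{i\le k}L_i/i .
\]
By Doob's inequality, $E\bar L_k=O(\sqrt k)$. Splitting at a fixed index, as for \eqref{lin}, shows that whenever $R_k=o(\bar L_k)$ a.s.,
\begin{equation}\label{neg}
\max_{k\le n}|R_k|+\sum_{k\le n}|R_k|/k=o_P(\sqrt n).
\end{equation}
By \eqref{est} and Lemma \ref{cons}, $k(\hat\theta_k-\theta)=Q(k)+o(L_k)$ a.s. Hence $\delta_k:=|g(\rho_1,r_k)-\rho_1|=O(L_k/k)$ a.s.

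Now let $A_k=D(k)-M(k)=\sum_{i\le k}(\pi_i-\rho_1)$, and take $k\ge2n_0$. If $D(k)>0$, then $\pi_{k+1}\le g(\rho_1,r_k)$, so $A_{k+1}\le A_k+\delta_k$. If $D(k)\le0$, then $A_{k+1}\le L_k+1$. By induction, $A_k\le2n_0+L_k+\sum_{i<k}\delta_i$, and the same bound holds for $-A_k$. Therefore $D(k)=O(\bar L_k)$ a.s.

\emph{Step 2: the limit of $G^n$.} Since $g(r,r)=r$, we have $\partial_rg(\rho_1,\rho_1)=1+a$. Differentiability and Step 1 give
\[
\pi_{k+1}-\rho_1=k^{-1}\{-aD(k)+b'Q(k)+o(\bar L_k)\}\quad\text{a.s.}
\]
Sum over $k$, and use \eqref{neg} and $1/k=\int_k^{k+1}ds/s+O(k^{-2})$. Uniformly in $t$,
\[
F^n_t:=G^n_t+a\int_0^tG^n_s\,\frac{ds}{s}=M^n_t+\int_0^tb'Q^n_s\,\frac{ds}{s}+o_P(1).
\]
For $\tau>0$, the part of the last integral over $s>\tau$ is continuous in $Q^n$ for the supremum norm. The part over $s\le\tau$ has expected supremum $O(\sqrt\tau)$, uniformly in $n$, because $E\|Q^n_s\|=O(\sqrt s)$; the same holds for the limit process. Thus $(F^n_t,Q^n_t)\Rightarrow(F_t,Q_t)$.

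Since $G^n$ vanishes on $[0,1/n)$, solving the linear equation that defines $F^n$ gives
\[
G^n_t=F^n_t-a\,t^{-a}\int_0^ts^{a-1}F^n_s\,ds .
\]
This linear map of $F^n$ has norm at most $2$ for the supremum norm, and the limit $F$ has continuous paths. Hence $(G^n_t,Q^n_t)\Rightarrow(G_t,Q_t)$.

\emph{Step 3: the statistic.} By \eqref{plugin}, $\phi_k=f(x_k,\hat\theta_k)+o(k^{-1/2})$ a.s. Since $f$ is differentiable at $(\rho_1,\theta)$,
\[
k(\phi_k-\mu)=\kappa D(k)+\ell'Q(k)+o(\bar L_k)\quad\text{a.s.}
\]
Equation \eqref{grid} also holds with $\mu$ in place of $\hat\mu_k$. By \eqref{neg}, it follows that $B_t-\sqrt n\,\mu t=\kappa G^n_t+\ell'Q^n_t+o_P(1)$ uniformly in $t$, which proves the theorem.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Baldi Antognini, A. and Zagoraiou, M. (2015). On the almost sure convergence of adaptive allocation procedures. \emph{Bernoulli} \textbf{21} 881--908.

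Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

Eisele, J. R. and Woodroofe, M. B. (1995). Central limit theorems for doubly adaptive biased coin designs. \emph{Ann. Statist.} \textbf{23} 234--254.

Hahn, J., Hirano, K. and Karlan, D. (2011). Adaptive experimental design using the propensity score. \emph{J. Bus. Econom. Statist.} \textbf{29} 96--108.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

Hill, B. M., Lane, D. and Sudderth, W. (1980). A strong law for some generalized urn processes. \emph{Ann. Probab.} \textbf{8} 214--226.

Hu, F. and Rosenberger, W. F. (2006). \emph{The Theory of Response-Adaptive Randomization in Clinical Trials}. Wiley, Hoboken, NJ.

Hu, F. and Zhang, L.-X. (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. \emph{Ann. Statist.} \textbf{32} 268--301.

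Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Chapman and Hall/CRC, Boca Raton, FL.

Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} \textbf{70} 659--663.

Melfi, V. F. and Page, C. (2000). Estimation after adaptive allocation. \emph{J. Statist. Plann. Inference} \textbf{87} 353--363.

Melfi, V. F., Page, C. and Geraldes, M. (2001). An adaptive randomized design with application to estimation. \emph{Canad. J. Statist.} \textbf{29} 107--116.

Prokhorov, Yu. V. (1956). Convergence of random processes and limit theorems in probability theory. \emph{Theory Probab. Appl.} \textbf{1} 157--214.

Yang, L., Yan, X. and Jiang, D. (2026). Asymptotic theory and sequential testing for adaptive bandits. arXiv:2602.22768.

Zhang, L.-X. (2006). Adaptive allocation theory in clinical trials. arXiv:math/0612811.

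Zhang, L.-X. (2026). Efficient doubly adaptive biased coin designs for multiple treatments. arXiv:2607.17176.

Zhu, H. and Hu, F. (2010). Sequential monitoring of response-adaptive randomized clinical trials. \emph{Ann. Statist.} \textbf{38} 2218--2241.

Zhu, H. and Hu, F. (2012). Interim analysis of clinical trials based on urn models. \emph{Canad. J. Statist.} \textbf{40} 550--568.

\endgroup
\end{document}
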